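\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title{Symmetric homoclinic orbits in the suspension bridge equation: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that the suspension bridge equation $u''''+\beta u''+e^u-1=0$ has a nontrivial symmetric homoclinic orbit for every $\beta\in(0,2)$. This contains the theorem of van den Berg, Breden, Lessard and Murray, who treated $\beta\in[0.5,1.9]$ with computer assistance. The proof follows the unstable manifold of the origin under a planar return map. It uses a comparison principle for a second order equation and Green's formula, and it involves no numerical computation.
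\end{abstract}

\section{Introduction}
\label{sec:introduction}

The nonlinear beam equation
\begin{equation}\label{eq:bridge}
\frac{\partial^2U}{\partial T^2}+\frac{\partial^4U}{\partial X^4}+e^U-1=0
\end{equation}
was proposed by Chen and McKenna~\cite{CM} as a smooth version of the McKenna--Walter model~\cite{MW} for the deck of a suspension bridge. A wave $U=u(X-cT)$ solves \eqref{eq:bridge} when its profile satisfies
\begin{equation}\label{eq:ode}
u''''+\beta u''+e^u-1=0,\qquad \beta=c^2 .
\end{equation}
Solitary waves with an even profile correspond to \emph{symmetric homoclinic orbits}, that is, to solutions of \eqref{eq:ode} on $\R$ with
\begin{equation}\label{eq:hom}
u\not\equiv0,\qquad u(-t)=u(t),\qquad \lim_{t\to\pm\infty}(u,u',u'',u''')(t)=0 .
\end{equation}

The existence question goes back to~\cite{CM}, and homoclinic solutions have been expected for all $\beta\in(0,2)$. Smets and van den Berg~\cite{SvdB} found them for almost every $\beta$ in this interval, using the mountain pass lemma and Struwe's monotonicity trick. Santra and Wei~\cite{SW} added Morse index estimates and reached every $\beta\in(0,\beta_*)$, where $\beta_*\approx0.55$. The other results known to us are computer-assisted. Breuer, Hor\'ak, McKenna and Plum~\cite{BHMP} verified 36 solutions at $\beta=1.69$. Van den Berg, Breden, Lessard and Murray~\cite{BBLM} obtained a symmetric homoclinic orbit for each $\beta\in[0.5,1.9]$, by 7960 validated continuation steps for the stable manifold and a boundary value problem.

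We give a short analytic proof of the theorem of~\cite{BBLM}, which covers the whole expected range.

\begin{theorem}\label{thm:main}
Let $0<\beta<2$. Then \eqref{eq:ode} has a solution satisfying \eqref{eq:hom}. In particular, this holds for all $\beta\in[0.5,1.9]$.
\end{theorem}

To our knowledge, existence for every $\beta\in(0,2)$ has not been shown before. The argument gives existence only. It does not provide the enclosures of the orbits, or their continuous dependence on $\beta$ along each continuation step, that come with the method of~\cite{BBLM}.

We argue by contradiction. If there is no symmetric homoclinic orbit, then $u'''$ cannot vanish at a critical point of a solution in the unstable manifold of the origin. This forces all these solutions to oscillate with growing amplitude forever. Such oscillations obey an a priori bound, so they must become nearly periodic. The periodic solutions in question have positive action, and hence the action accumulated over $n$ oscillations grows linearly in $n$. On a suitable orbit, however, this action is at most the area of a region inside a fixed rectangle. Section~\ref{sec:laps} sets up the comparison principle. Section~\ref{sec:return} introduces the return map and proves the a priori bound and the growth of the action. The area argument is in Section~\ref{sec:orbit}.

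Several of the tools are borrowed, although we prove what we need of them. The substitution $y=|u'|^{3/2}$ on monotone laps, the monotonicity it yields, and the use of the action of a lap as a generating function belong to the theory of twist systems of van den Berg and Vandervorst~\cite{BV}; see also Peletier and Troy~\cite{PT}. The function $L$ in Lemma~\ref{lem:descent} comes from~\cite[Chapter~9]{PT} and from Ferreira and Moreira dos Santos~\cite{FM}. The latter use it to obtain growing oscillations for nonlinearities with $f'\geq\beta^2/4$ everywhere, a condition that fails for $f(u)=e^u-1$. Shooting from the unstable manifold to the symmetric section is a standard way to look for symmetric homoclinic orbits, see~\cite{CS}, and the relation between action and area is classical, see~\cite{MMP}. What we add is the a priori bound of Lemma~\ref{lem:bound}, the positivity of the action in Lemma~\ref{lem:positive}, and their combination in Section~\ref{sec:orbit}.

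\section{The comparison of monotone laps}
\label{sec:laps}

In this section we study a solution between two consecutive critical points. We call such a piece a \emph{lap}, and the length of its range its \emph{height}. Throughout the paper $\beta\in(0,2)$ is fixed, and
\[
f(u)=e^u-1,\qquad V(u)=e^u-1-u,\qquad \tau=\frac{2\pi}{\sqrt\beta}.
\]
Equation~\eqref{eq:ode} is invariant under $t\mapsto-t$. By uniqueness, a solution is therefore even about any point at which $u'=u'''=0$. The left-hand side of
\begin{equation}\label{eq:energy}
u'u'''-\tfrac12(u'')^2+\tfrac\beta2(u')^2+V(u)=0
\end{equation}
is a first integral, the energy. \emph{We only consider solutions of zero energy}, that is, solutions satisfying \eqref{eq:energy}. At a critical point they satisfy $(u'')^2=2V(u)$, so a critical point is nondegenerate exactly when $u\neq0$ there.

\begin{lemma}\label{lem:lap}
Suppose that $u'(0)=0$ and $u(0)\neq0$. Then $u$ has a first critical point $t_1>0$, and $t_1\leq\tau$. If $u(t_1)\neq0$, then $t_1$ depends smoothly on the initial data, among nearby data with $u'(0)=0$.
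\end{lemma}

\begin{proof}
Let $(0,t_1)$ be the maximal interval on which $u$ exists and $u'\neq0$. There $\rho=|u'|^{1/2}$ is positive, and \eqref{eq:energy} reads
\[
\rho''+\tfrac\beta4\rho=-\tfrac12V(u)\rho^{-3}\leq0 .
\]
Sturm comparison with $\sin(\sqrt\beta\,t/2)$ gives $t_1\leq\tau$. Since $\rho$ is concave, it is bounded on $(0,t_1)$, and hence so is $u$. Then $u$ solves the linear equation $u''''+\beta u''=-f(u(t))$ with a bounded right-hand side, so it continues beyond $t_1$. Thus $u'(t_1)=0$. The last claim follows from the implicit function theorem, because $u''\neq0$ at both ends of the lap.
\end{proof}

On a lap we may regard $y=|u'|^{3/2}$ as a function of $u$. Then
\begin{equation}\label{eq:yu}
y_u=\tfrac32|u'|^{-1/2}u'',\qquad y_{uu}=\tfrac32|u'|^{-5/2}\bigl(u'u'''-\tfrac12(u'')^2\bigr),
\end{equation}
and \eqref{eq:energy} becomes the second order equation
\begin{equation}\label{eq:y}
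y_{uu}=-g(y,V(u)),\qquad g(y,v)=\tfrac34\beta y^{-1/3}+\tfrac32v\,y^{-5/3}.
\end{equation}
For $y>0$ and $v\geq0$ the function $g$ decreases in $y$ and increases in $v$. This gives the following comparison principle.

\begin{lemma}\label{lem:comparison}
For $i=1,2$, let $y_i\in C[0,\ell_i]$ be a positive solution of $(y_i)_{xx}=-g(y_i,V_i(x))$ on $(0,\ell_i)$ with $y_i(\ell_i)=0$. Suppose that $0\leq V_1\leq V_2$, that $y_1(0)=y_2(0)$, and that $y_1(x)>y_2(x)$ for small $x>0$. Then $\ell_1>\ell_2$, and $y_1>y_2$ on $(0,\ell_2]$.
\end{lemma}

\begin{proof}
Put $d=y_1-y_2$ and $\ell=\min(\ell_1,\ell_2)$. Let $(0,x_0)\subset(0,\ell)$ be the maximal interval on which $d>0$. There $d$ is convex, and $d(0)=0$, so $d(x)/x$ is nondecreasing and $d(x_0)>0$. Hence $x_0=\ell$ and $y_1(\ell)>0$, which means that $\ell=\ell_2<\ell_1$.
\end{proof}

\begin{lemma}\label{lem:growth}
Suppose that $u'(0)=0$, $u(0)\neq0$ and $u''(0)u'''(0)\geq0$. Then the lap that starts at $t=0$ is at least as high as the lap that ends at $t=0$. The two heights are equal only if $u'''(0)=0$.
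\end{lemma}

\begin{proof}
Both laps exist, by Lemma~\ref{lem:lap} and reversibility. If $u'''(0)=0$, then $u$ is even and the heights agree. Otherwise, Taylor expansion gives
\[
u'(t)^2-2u''(0)\bigl(u(t)-u(0)\bigr)=\tfrac23u''(0)u'''(0)\,t^3+O(t^4),
\]
which has the sign of $t$ for small $t$. So at each level close to $u(0)$, the speed $|u'|$ is larger on the outgoing lap than on the incoming one. Apply Lemma~\ref{lem:comparison} to these two laps, with $x=|u-u(0)|$ and $V_1=V_2$.
\end{proof}

\section{The return map and its action}
\label{sec:return}

In this section we follow a solution from one maximum to the next, and we estimate the action it gains on the way. We shall often use the quantity
\begin{equation}\label{eq:P}
P=u'''+\beta u',\qquad\text{which satisfies}\qquad P'=-f(u).
\end{equation}

\subsection{Construction of the return map}

Let $\Sigma=\{(b,q):b>0,\ q\geq0\}$. For $p=(b,q)\in\Sigma$, denote by $u_p$ the zero energy solution with
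\[
(u,u',u'',u''')(0)=\bigl(b,\,0,\,-\sqrt{2V(b)},\,-q\bigr).
\]
Let $t_1=t_1(p)$ be its first positive critical point, and let $h(p)=b-u_p(t_1)$ be the height of its first lap.

\begin{lemma}\label{lem:descent}
For every $p\in\Sigma$, the solution $u=u_p$ has a zero $t_0\in(0,t_1)$, and $u''(t_0)<0$. In particular $u(t_1)<0$.
\end{lemma}

\begin{proof}
Let $t_0>0$ be the first time at which $u$ or $u'$ vanishes. On $(0,t_0)$ we have $u>0$ and $u'<0$. Since $P(0)=-q\leq0$, it follows from \eqref{eq:P} that $P(t_0)<0$. The function $L=u''P+f(u)u'$ satisfies $L(0)\geq0$, and because $\beta<2$,
\[
L'=(u''')^2+\beta u'u'''+e^u(u')^2>0\qquad\text{on }(0,t_0).
\]
Hence $0<L(t_0)=u''(t_0)P(t_0)$, so $u''(t_0)<0$. This excludes $u'(t_0)=0$, since $u'<0$ just before $t_0$. Therefore $u(t_0)=0$ and $t_0<t_1$.
\end{proof}

Thus $t_1$ is a nondegenerate minimum, and it depends smoothly on $p$. The set
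\[
\Sigma_+=\{p\in\Sigma:u_p'''(t_1)\geq0\}
\]
is therefore closed in $\Sigma$. For $p\in\Sigma_+$, let $t_2\leq2\tau$ be the next critical point of $u_p$. Lemma~\ref{lem:growth} shows that
\begin{equation}\label{eq:bgrows}
u_p(t_2)\geq b,\qquad\text{with strict inequality if }u_p'''(t_1)>0 .
\end{equation}
So $t_2$ is a nondegenerate maximum. We define the \emph{return map} $R$ and the \emph{action} $F$ on $\Sigma_+$ by
\[
R(p)=\bigl(u_p(t_2),-u_p'''(t_2)\bigr),\qquad
F(p)=\int_0^{t_2}\Bigl(\tfrac12(u_p'')^2-\tfrac\beta2(u_p')^2+V(u_p)\Bigr)dt .
\]
Both are smooth by Lemma~\ref{lem:lap}. If $R(p)\in\Sigma$, then $u_{R(p)}=u_p(\cdot+t_2)$. The map $R$ is injective: $R(p)$ determines the initial data at $t_2$, and $p$ is recovered by going back two critical points.

\subsection{The a priori bound}

\begin{lemma}\label{lem:bound}
If $p=(b,q)\in\Sigma_+$, then $q\leq\tau$ and $b<h(p)\leq\tau^4$.
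\end{lemma}

\begin{proof}
Write $u=u_p$, $a=u(t_1)<0$ and $h=h(p)=b+|a|$. We have $P(t_1)\geq0$, $P'\leq1$ and $t_1\leq\tau$, so $P\geq-\tau$ on $[0,t_1]$. Since $u'\leq0$ on this interval, also $u'''\geq-\tau$ there. In particular $q\leq\tau$. Next, $u''(t_1)^2=2V(a)\leq2|a|\leq2h$. Taylor's formula at $t_1$ now gives
\[
h=u(0)-u(t_1)\leq\tfrac12\sqrt{2h}\,\tau^2+\tfrac16\tau^4\leq\tfrac12h+\tfrac14\tau^4+\tfrac16\tau^4 ,
\]
and hence $h\leq\tau^4$.
\end{proof}

\subsection{The lower bound for the action}

We begin with the symmetric periodic solutions. The point is that they go further below zero than above it, because $V(-x)<V(x)$ for $x>0$.

\begin{lemma}\label{lem:positive}
If $p=(b,0)\in\Sigma$ and $u_p'''(t_1)=0$, then $F(p)>0$.
\end{lemma}

\begin{proof}
Write $u=u_p$ and $a=u(t_1)$, and let $y:[a,b]\to[0,\infty)$ describe the first lap as in \eqref{eq:y}. Lemma~\ref{lem:descent} and \eqref{eq:yu} give $y_u(0)<0$. We can thus apply Lemma~\ref{lem:comparison} to $y_1(x)=y(-x)$ and $y_2(x)=y(x)$, with $V_1(x)=V(-x)$ and $V_2(x)=V(x)$. This yields
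\begin{equation}\label{eq:skew}
|a|>b,\qquad y(-x)>y(x)\quad\text{for }0<x\leq b .
\end{equation}

The function $P$ vanishes at $0$ and at $t_1$. By \eqref{eq:P} it decreases on $(0,t_0)$ and increases on $(t_0,t_1)$. Hence we may write $P=-m(u)$ on the lap, where $m>0$ and $m_u=-f(u)y^{-2/3}$ on $(a,b)$. From \eqref{eq:skew} and $f(\xi)>|f(-\xi)|$ for $\xi>0$ we obtain
\begin{equation}\label{eq:m}
m(-x)-m(x)=\int_0^x\Bigl(\frac{f(\xi)}{y(\xi)^{2/3}}-\frac{|f(-\xi)|}{y(-\xi)^{2/3}}\Bigr)d\xi>0\qquad\text{for }0<x<b .
\end{equation}

Since $u$ is even about $t_1$, its two laps contribute equally to $F(p)$. Multiplying \eqref{eq:ode} by $u$ and integrating over $[0,t_1]$ gives $\int\bigl((u'')^2-\beta(u')^2\bigr)dt=-\int uf(u)\,dt$, with no boundary terms. Therefore
\[
F(p)=\int_0^{t_1}\bigl(2V(u)-uf(u)\bigr)dt=\int_0^{t_1}f(u)\bigl(2-\kappa(u)\bigr)dt,
\qquad \kappa(u)=u\coth\frac u2 .
\]
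The function $\kappa$ is smooth and even, and $\kappa'(x)=(\sinh x-x)/(2\sinh^2\frac x2)>0$ for $x>0$. Substituting $f(u)=-P'$ and integrating by parts, we find
\[
F(p)=-\int_0^{t_1}P\,\kappa'(u)u'\,dt=\int_0^{|a|}\kappa'(x)m(-x)\,dx-\int_0^b\kappa'(x)m(x)\,dx .
\]
This is positive by \eqref{eq:skew} and \eqref{eq:m}.
\end{proof}

Compactness extends this to all long orbits in $\Sigma_+$ that start away from $b=0$.

\begin{proposition}\label{prop:growth}
For every $\varepsilon>0$ there are $\sigma>0$ and $C>0$ with the following property. If $p,R(p),\dots,R^n(p)\in\Sigma_+$ and $p=(b,q)$ has $b\geq\varepsilon$, then
\[
\sum_{k=0}^{n-1}F(R^k(p))\geq n\sigma-C .
\]
\end{proposition}

\begin{proof}
The set $\Sigma_+\cap\{b\geq\varepsilon\}$ is closed in $\R^2$, and it is bounded by Lemma~\ref{lem:bound}. In view of \eqref{eq:bgrows}, the set
\[
K=\{p\in\Sigma_+:b\geq\varepsilon,\ R(p)\in\Sigma_+\}
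\]
is compact as well. Consider the continuous function $D=h\circ R-h$ on $K$. Lemma~\ref{lem:growth}, applied at $t_1$ and at $t_2$, shows that $D\geq0$, and that $D(p)=0$ only if $u_p'''(t_1)=u_p'''(t_2)=0$. In that case $u_p$ is even about $t_1$, so $t_2=2t_1$ and $q=0$. Then $F(p)>0$ by Lemma~\ref{lem:positive}.

Consequently the relatively open sets $\{F+\lambda D>0\}$, which increase with $\lambda>0$, cover $K$. Hence there are $\lambda,\sigma>0$ with $F+\lambda D\geq\sigma$ on $K$. By \eqref{eq:bgrows}, the points $R^k(p)$ with $k<n$ all lie in $K$. Summing over them and using Lemma~\ref{lem:bound} gives
\[
\sum_{k=0}^{n-1}F(R^k(p))\geq n\sigma-\lambda\bigl(h(R^n(p))-h(p)\bigr)\geq n\sigma-\lambda\tau^4 .\qedhere
\]
\end{proof}

\section{Existence of symmetric homoclinic orbits}
\label{sec:orbit}

In this section we prove Theorem~\ref{thm:main}. Assume that \eqref{eq:ode} has no solution satisfying \eqref{eq:hom}. A solution is even about any point where $u'=u'''=0$, so our assumption has the following consequence.

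\begin{itemize}
\item[(A)] If a nonzero solution tends to the origin of $\R^4$ as $t\to-\infty$, then $u'''\neq0$ at each of its critical points.
\end{itemize}

\subsection{The unstable manifold under the return map}

Let $\alpha=\frac12\sqrt{2-\beta}$. The characteristic polynomial at the origin factors as
\[
z^4+\beta z^2+1=(z^2-2\alpha z+1)(z^2+2\alpha z+1).
\]
So the origin is hyperbolic, and its unstable eigenspace is the plane $u''=2\alpha u'-u$, $u'''=2\alpha u''-u'$. The unstable manifold theorem (see e.g.~\cite[Chapter~IX]{H}) provides a neighborhood $N$ of the origin and a smooth surface $W\subset N$, tangent to this plane at the origin, with two properties. Solutions starting in $W$ tend to the origin as $t\to-\infty$, and so have zero energy. In forward time they remain in $W$ as long as they remain in $N$.

Near the origin $W$ is a graph over the $(u,u')$-plane. Its points with $u'=0$ thus form a smooth curve
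\[
(u,u',u'',u''')=\bigl(s,\,0,\,-s+O(s^2),\,-q_0(s)\bigr),\qquad q_0(s)=2\alpha s+O(s^2).
\]
Fix $\delta>0$ so small that on this curve both $u''$ and $u'''$ have the sign of $-s$ for $0<|s|\leq\delta$, and set
\[
\gamma(s)=(s,q_0(s))\in\Sigma,\qquad 0<s\leq\delta .
\]
Each $u_{\gamma(s)}$ starts in $W$, so (A) applies to it. Continuous dependence on initial data also gives the following.

\begin{itemize}
\item[(B)] On any fixed interval $[0,T]$, the orbit of $u_{\gamma(s)}$ tends uniformly to the origin as $s\to0$. Hence, for small $s$, its critical points in $[0,T]$ lie on the part $0<|u|\leq\delta$ of the above curve. There $u'''$ has the sign of $-u$.
\end{itemize}

Since each lap lasts at most $\tau$, we may apply (B) to any fixed number of laps.

\begin{lemma}\label{lem:curves}
For every $n\geq0$, the curve $\gamma_n=R^n\circ\gamma=(b_n,q_n)$ is defined, smooth and injective on $(0,\delta]$, and it lies in $\Sigma_+\cap\{q>0\}$. Moreover $b_{n+1}(s)>b_n(s)$ for all $s\in(0,\delta]$.
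\end{lemma}

\begin{proof}
Suppose that $\gamma_n$ is defined, smooth and injective, with values in $\Sigma\cap\{q>0\}$. This is true for $n=0$. The third derivative of $u_{\gamma_n(s)}$ at its minimum $t_1$ is a continuous function of $s$. It has no zero by (A), and it is positive for small $s$ by (B). So it is positive on $(0,\delta]$. Hence $\gamma_n$ lies in $\Sigma_+$, the curve $\gamma_{n+1}$ is defined, smooth and injective, and $b_{n+1}>b_n$ by \eqref{eq:bgrows}. In the same way, $q_{n+1}$ has no zero by (A) and is positive for small $s$ by (B). Thus $q_{n+1}>0$, which completes the induction.
\end{proof}

By (B) we have $b_n(s)\to0$ as $s\to0$, and $\gamma_n(s)=\gamma(b_n(s))$ for small $s$. As $\gamma_n$ is injective, its initial part is a monotone reparameterization of an initial part of $\gamma$. Adding the origin therefore makes $\gamma_n$ a piecewise smooth simple arc, and the line integral
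\[
I_n(s)=\int_{\gamma_n((0,s])}q\,db
\]
is well defined and tends to $0$ as $s\to0$.

\subsection{The action as an area}

\begin{lemma}\label{lem:area}
For all $n\geq1$ and $s\in(0,\delta]$,
\[
\sum_{k=0}^{n-1}F(\gamma_k(s))=I_n(s)-I_0(s).
\]
\end{lemma}

\begin{proof}
Fix $k$, and let a dot denote $d/ds$. Put $u=u_{\gamma_k(s)}$ and $\eta=\partial_su$. At $t_2$ the integrand of $F$ equals $(u'')^2$, by \eqref{eq:energy}. Integration by parts and \eqref{eq:ode} then give
\[
\frac{d}{ds}F(\gamma_k(s))=\bigl[u''\eta'-P\eta\bigr]_0^{t_2}+u''(t_2)^2\,\dot t_2 .
\]
At $t=0$ we have $\eta=\dot b_k$, $\eta'=0$ and $P=-q_k$. At $t=t_2$ we have $P=-q_{k+1}$, and differentiating $u(t_2)=b_{k+1}$ and $u'(t_2)=0$ yields $\eta=\dot b_{k+1}$ and $\eta'=-u''\dot t_2$. Hence
\[
\frac{d}{ds}F(\gamma_k(s))=q_{k+1}\dot b_{k+1}-q_k\dot b_k=\dot I_{k+1}-\dot I_k .
\]
By (B), $F(\gamma_k(s))\to0$ as $s\to0$. So $F(\gamma_k(s))=I_{k+1}(s)-I_k(s)$, and we sum over $k$.
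\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Using (B), choose $\varepsilon\in(0,\delta)$ such that $R$ maps $\gamma((0,\varepsilon])$ into $\gamma((0,\delta])$. Let $n\geq1$. The positive function $b_n$ tends to $0$ as $s\to0$, so it attains its maximum on $(0,\delta]$. Let $s_n$ be the smallest point at which it does.

We claim that $s_n>\varepsilon$. Otherwise $R(\gamma(s_n))=\gamma(r)$ for some $r\in(0,\delta]$. Then $b_n(r)=b_{n+1}(s_n)>b_n(s_n)$ by Lemma~\ref{lem:curves}, which is impossible. Proposition~\ref{prop:growth} therefore applies to $p=\gamma(s_n)$. Together with Lemma~\ref{lem:area} and $I_0\geq0$, it gives
\begin{equation}\label{eq:lower}
I_n(s_n)\geq n\sigma-C,
\end{equation}
where $\sigma>0$ and $C$ do not depend on $n$.

Now follow $\gamma_n$ from the origin to $\gamma_n(s_n)$, go vertically down to the axis $q=0$, and return to the origin along this axis. For $0<s<s_n$ we have $q_n(s)>0$ and $0<b_n(s)<b_n(s_n)$, so the result is a piecewise smooth Jordan curve. By Lemma~\ref{lem:bound} it lies in the rectangle $[0,\tau^4]\times[0,\tau]$. The two straight segments contribute nothing to $\oint q\,db$. By Green's formula, $|I_n(s_n)|$ is thus the area enclosed by the curve, and
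\[
I_n(s_n)\leq\tau^5 .
\]
For large $n$ this contradicts \eqref{eq:lower}. Hence \eqref{eq:ode} has a solution satisfying \eqref{eq:hom}.
\end{proof}

\end{document}
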